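\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\idty{\mathbbm{1}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Speed Limit of Electric Quantum Walks]{A Direct Proof of the Speed Limit\\ for Electric Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

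\begin{abstract}
We give a short, self-contained proof of the theorem of Abdul-Rahman, Cedzich, Stolz and Werner on the maximal velocity, the revivals and the spectrum of split-step quantum walks in rational electric fields. All three statements follow from the Cayley--Hamilton identity for one $\SU(2)$-valued function. The argument needs no sieving, no group velocity operator and no separate treatment of even and odd periods. It also shows that the velocity formula holds exactly, in operator norm, at every multiple of the period. We correct three small errors in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a periodic environment usually spreads linearly in time, but it may do so very slowly. Quantum walks in rational electric fields are among the few models in which the speed is known exactly for every period. The answer is a single power of the transmission coefficient. How much work does it take to see this?

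For shift-coin walks, Cedzich, Ryb\'ar, Werner, Alberti, Genske and Werner \cite{ewalks} proved a trace formula and deduced from it the dispersion relations and a revival theorem. For split-step walks with transmission coefficient $a$ in a field of period $m$, Abdul-Rahman and Stolz \cite{ARS} bounded the velocity by $(4|a|)^m$ and conjectured that it is of order $|a|^m$. Abdul-Rahman, Cedzich, Stolz and Werner \cite{ARCSW} then proved that the maximal velocity equals $|a|^m$, and studied the revivals and the spectrum.

The proof in \cite{ARCSW} passes through the shift-coin walk. It imports the dispersion relations and the revival theorem of \cite{ewalks}, together with the convergence of the rescaled position to the group velocity operator \cite{AVWW}. It maximizes the group velocity separately for even and odd periods. The result is then transferred to the split-step walk by a ``sieving'' decomposition and by lemmas on the velocities of direct sums and powers. The recent work \cite{ARCS}, which shows that $|a|^m$ is also the infimal Lieb--Robinson velocity, likewise relies on the trace formula and on sieving.

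In this paper we work with the split-step walk $W_\Phi$ itself. The Floquet matrix of $(-W_\Phi)^m$ is $-G^2$, where $G$ takes values in $\SU(2)$ and its trace $\tau$ is a cosine of amplitude $2|a|^m$. The Cayley--Hamilton theorem gives
\[
-G^2=\idty-\tau G .
\]
This identity is the revival relation. Its trace determines the spectrum of $W_\Phi^m$, and its derivative determines the velocity, by way of $\sin^2+\cos^2=1$. Only textbook facts about Fourier series and the spectral theorem are used.

Several ideas are borrowed. Regrouping in time and computing the trace by cyclic invariance are due to \cite[Appendix]{ewalks}, where a half-period product and its square already appear in the even case. Our Lemma \ref{lem:main} adapts that argument, which is similar in spirit to Chambers' formula \cite{Chambers}. The one-line computation \eqref{eq:step} is the momentum space counterpart of the sieving relation in \cite[Section 3.2]{ARCSW}. Estimating the displacement in operator norm at multiples of the period is the strategy of \cite{ARS}. What we add is the direct treatment of $W_\Phi$, and the observation that differentiating the Cayley--Hamilton identity gives matching upper and lower bounds on the velocity without any diagonalization.

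Section \ref{sec:model} describes the model and states the result, Theorem \ref{thm:main}. Section \ref{sec:proof} contains the complete proof. The Appendix compares our formulation with the one in \cite{ARCSW}.

\section{Model and results}\label{sec:model}

\subsection{Quantum walks}

We use the setting of \cite{ARCSW}. The Hilbert space is $\CH=\ell^2(\bbZ)\otimes\bbC^2$, and $(Q\psi)(x)=x\psi(x)$ is the position operator. With $T\delta_x=\delta_{x+1}$, $P_+=\diag(1,0)$ and $P_-=\diag(0,1)$, the shifts are
\[
S_\pm=T^{\pm1}\otimes P_\pm+\idty\otimes P_\mp .
\]
The coin acts at every site by the same matrix
\[
C=\begin{bmatrix}a&b\\-\bar b&\bar a\end{bmatrix},\qquad |a|^2+|b|^2=1 .
\]
We identify a $2\times2$ matrix with the operator that applies it at every site. The \emph{split-step walk} is the unitary $S_+CS_-C$.

\subsection{Electric fields}

Let $m,n\in\bbN$ be coprime and let $\Phi=2\pi n/m$, so that $e^{i\Phi}$ has order exactly $m$. The \emph{electric split-step walk} is
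\[
W_\Phi=\tilde F_\Phi\,S_+CS_-C,\qquad \tilde F_\Phi=\diag(1,e^{i\Phi})\,e^{2i\Phi Q}.
\]
We keep the global phase of $\tilde F_\Phi$ exactly as written, since it affects the revival relation and the spectrum.

\subsection{The speed limit}

Each factor of $W_\Phi$ preserves $\dom(Q)$, so $Q(t)=W_\Phi^{-t}QW_\Phi^t$ is defined there for all $t\in\bbN$. The \emph{maximal velocity} is
\[
v(W_\Phi)=\sup_{\substack{\psi\in\dom(Q)\\ \|\psi\|=1}}\ \limsup_{t\to\infty}\frac1t\,\|Q(t)\psi\| .
\]
We will see that $Q(t)-Q$ extends to a bounded operator, which we denote by the same symbol.

\begin{theorem}\label{thm:main}
Let $m,n\in\bbN$ be coprime, $\Phi=2\pi n/m$ and $|a|\in[0,1]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The maximal velocity is $v(W_\Phi)=|a|^m$. Moreover, for all $t\in\bbN$,
\begin{equation}\label{eq:finite}
\|Q(t)-Q\|\le |a|^m t+m-1,\qquad\text{and}\qquad \|Q(t)-Q\|=|a|^m t\quad\text{if } m\mid t .
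\end{equation}
\item The walk satisfies the revival relation
\begin{equation}\label{eq:revival}
\big\|W_\Phi^m-(-1)^m\idty\big\|=2|a|^m .
\end{equation}
\item The spectrum is
\begin{equation}\label{eq:spec}
\spec(W_\Phi)=\big\{z\in\bbC:\ |z|=1,\ |z^m-(-1)^m|\le 2|a|^m\big\},
\end{equation}
and it is purely absolutely continuous if $a\neq0$.
\end{enumerate}
\end{theorem}

For $0<|a|<1$ the set \eqref{eq:spec} consists of $m$ disjoint arcs of length $\frac4m\arcsin(|a|^m)$; compare the description of the shift-coin spectrum in \cite[Section 3.1]{ARCS}. The finite-time statement \eqref{eq:finite} is not part of \cite{ARCSW}, and to our knowledge the equality in it is new.

\begin{remark}
Apart from \eqref{eq:finite}, Theorem \ref{thm:main} is \cite[Theorem 2.1]{ARCSW} with three corrections. The revival relation printed there has the wrong sign for even $n$, the formula for the spectrum lacks a parity condition on one index, and absolute continuity fails for $a=0$. In the Appendix we rewrite \eqref{eq:spec} in the notation of \cite{ARCSW} and show that each correction is necessary.
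\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We identify $\psi\in\CH$ with $f(\theta)=(2\pi)^{-1/2}\sum_xe^{ix\theta}\psi(x)$ in $L^2(\bbT;\bbC^2)$, where $\bbT=\bbR/2\pi\bbZ$. Then $T$ is multiplication by $e^{i\theta}$, $Q=-i\partial_\theta$, and $e^{2i\Phi Q}$ replaces $\theta$ by $\theta+2\Phi$. Primes denote derivatives in $\theta$, and we write $r=|a|^m$.

\subsection{The Floquet matrix and the revivals}

For $\theta\in\bbR$ put
\[
R(\theta)=e^{i\theta/2}P_++e^{-i\theta/2}P_-,\qquad u(\theta)=R(\theta)C\in\SU(2).
\]
The shifts $S_\pm$ are multiplication by $e^{\pm i\theta/2}R(\theta)$, so $S_+CS_-C$ is multiplication by $u(\theta)^2$. Since $\diag(1,e^{i\Phi})=e^{i\Phi/2}R(-\Phi)$ and $R(-\Phi)u(\theta+2\Phi)=u(\theta+\Phi)$, we get
\begin{equation}\label{eq:step}
(W_\Phi f)(\theta)=e^{i\Phi/2}\,u(\theta+\Phi)\,u(\theta+2\Phi)\,f(\theta+2\Phi).
\end{equation}
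By iteration,
\begin{equation}\label{eq:steps}
(W_\Phi^tf)(\theta)=A_t(\theta)f(\theta+2t\Phi),\qquad
A_t(\theta)=e^{it\Phi/2}\,u(\theta+\Phi)u(\theta+2\Phi)\cdots u(\theta+2t\Phi).
\end{equation}
The function $A_t$ is $2\pi$-periodic because $u(\theta+2\pi)=-u(\theta)$. The product of its first $m$ matrix factors, for $t=m$, is
\[
G(\theta)=u(\theta+\Phi)u(\theta+2\Phi)\cdots u(\theta+m\Phi)\in\SU(2).
\]

\begin{lemma}\label{lem:main}
The operator $(-W_\Phi)^m$ is multiplication by
\begin{equation}\label{eq:CH}
M(\theta):=-G(\theta)^2=\idty-\tau(\theta)G(\theta),
\end{equation}
where, for some constant $\gamma\in\bbR$,
\begin{equation}\label{eq:tau}
\tau(\theta):=\tr G(\theta)=2r\cos\varphi,\qquad \varphi=\tfrac m2\theta+\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Since $m\Phi=2\pi n$, we have
\begin{equation}\label{eq:anti}
e^{im\Phi/2}=(-1)^n,\qquad u(\theta+m\Phi)=(-1)^nu(\theta).
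\end{equation}
Hence $f(\theta+2m\Phi)=f(\theta)$ and $A_m=(-1)^{n(m+1)}G^2$. As $m$ and $n$ are not both even, this sign is $(-1)^{m+1}$, and so $(-1)^mA_m=-G^2$. The second equality in \eqref{eq:CH} is the Cayley--Hamilton theorem.

Expanding each factor $u=(e^{i\theta/2}P_++e^{-i\theta/2}P_-)C$ of $G$ gives
\[
\tau(\theta)=e^{-im\theta/2}\sum_{j=0}^mc_je^{ij\theta},
\]
where $c_j$ collects the terms with $j$ factors $P_+$. With $\beta=e^{i\Phi m(m+1)/4}$, the extreme coefficients are
\[
c_m=\beta\tr\big((P_+C)^m\big)=\beta a^m,\qquad c_0=\bar\beta\tr\big((P_-C)^m\big)=\overline{c_m}.
\]
By \eqref{eq:anti}, replacing $\theta$ by $\theta+\Phi$ permutes the factors of $G$ cyclically and multiplies one of them by $(-1)^n$. Thus $\tau(\theta+\Phi)=(-1)^n\tau(\theta)$, which means that $c_je^{ij\Phi}=c_j$ for all $j$. Since $e^{i\Phi}$ has order $m$, only $c_0$ and $c_m$ can be nonzero. This is \eqref{eq:tau}.
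\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Since $G$ is unitary, $\|M-\idty\|=|\tau|$ pointwise, and $\max|\tau|=2r$.
\end{proof}

\subsection{The maximal velocity}

By \eqref{eq:steps} and the product rule, for $f\in\dom(Q)$,
\begin{equation}\label{eq:comm}
\big(W_\Phi^t(Q(t)-Q)f\big)(\theta)=\big([Q,W_\Phi^t]f\big)(\theta)=-iA_t'(\theta)f(\theta+2t\Phi).
\end{equation}
In particular $\|Q(t)-Q\|=\max_\theta\|A_t'(\theta)\|$. The fixed vector $Qf$ does not contribute to the velocity, so we may replace $Q(t)$ by $Q(t)-Q$ in the definition of $v(W_\Phi)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Each factor $u$ is unitary and has $\|u'\|=1/2$. Therefore $\|G'\|\le m/2$ and $\|A_t'\|\le t$. Differentiating \eqref{eq:CH} gives
\begin{equation}\label{eq:derivative}
M'=-\tau'G-\tau G' .
\end{equation}

\emph{Upper bound.} We have $G^*G'+(G')^*G=(G^*G)'=0$, and $\tau$ is real. So the cross terms in $(M')^*M'$ cancel, leaving $(\tau')^2\idty+\tau^2(G')^*G'$. By \eqref{eq:tau},
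\[
\|M'\|^2\le(\tau')^2+\frac{m^2}4\tau^2=m^2r^2(\sin^2\varphi+\cos^2\varphi)=m^2r^2 .
\]
Write $t=km+\ell$ with $0\le\ell<m$. Then $A_t=\pm M^kA_\ell$, where $A_0=\idty$, and the product rule yields
\begin{equation}\label{eq:upper}
\|Q(t)-Q\|\le kmr+\ell\le rt+m-1 .
\end{equation}
Hence $v(W_\Phi)\le r$.

\emph{Lower bound.} Since $G$ commutes with $M$, \eqref{eq:derivative} gives
\[
(M^k)'=-k\,\tau'\,GM^{k-1}-\tau\sum_{j=0}^{k-1}M^jG'M^{k-1-j}.
\]
The matrix $GM^{k-1}$ is unitary, and the sum has norm at most $km/2$. Thus, for every $\xi\in\bbC^2$,
\[
\|(M^k)'\xi\|\ge k\Big(|\tau'|-\frac m2|\tau|\Big)\|\xi\|=kmr\,\big(|\sin\varphi|-|\cos\varphi|\big)\|\xi\| .
\]
The function $|\sin\varphi|-|\cos\varphi|$ is continuous on $\bbT$ and takes the value $1$. Given $\varepsilon\in(0,1)$, choose a smooth normalized $f$ supported where this function exceeds $1-\varepsilon$. Then $f\in\dom(Q)$, and \eqref{eq:comm} shows that
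\[
\|(Q(km)-Q)f\|\ge(1-\varepsilon)\,kmr\qquad\text{for all }k\in\bbN .
\]
Letting $k\to\infty$ and then $\varepsilon\to0$ gives $v(W_\Phi)\ge r$. Letting $\varepsilon\to0$ for fixed $k$, and comparing with the first inequality in \eqref{eq:upper}, gives the equality in \eqref{eq:finite}.
\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The matrix $M(\theta)$ lies in $\SU(2)$ and, by \eqref{eq:CH}, has trace $2-\tau^2$. Its eigenvalues are therefore the conjugate points of the unit circle with real part $1-\tau^2/2$. Since $\tau^2$ takes all values in $[0,4r^2]$,
\begin{equation}\label{eq:Gamma}
\spec\big((-W_\Phi)^m\big)=\Gamma:=\{\lambda:\ |\lambda|=1,\ \operatorname{Re}\lambda\ge1-2r^2\}=\{\lambda:\ |\lambda|=1,\ |\lambda-1|\le2r\}.
\end{equation}

To take $m$-th roots, consider
\[
(Vf)(\theta)=e^{i\theta/2}u(\theta+\Phi)f(\theta+\Phi).
\]
This operator is unitary on $L^2(\bbT;\bbC^2)$, because $e^{i\theta/2}u(\theta+\Phi)$ is unitary and $2\pi$-periodic. By \eqref{eq:step}, both $VW_\Phi f$ and $W_\Phi Vf$ are scalar multiples of
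\[
u(\theta+\Phi)u(\theta+2\Phi)u(\theta+3\Phi)f(\theta+3\Phi),
\]
with factors $e^{i(\theta+\Phi)/2}$ and $e^{i(\theta+3\Phi)/2}$, respectively. Hence $V^{-1}W_\Phi V=e^{i\Phi}W_\Phi$, and $\spec(W_\Phi)$ is invariant under multiplication by all $m$-th roots of unity. By the spectral mapping theorem, $\spec(W_\Phi)=\{z:(-z)^m\in\Gamma\}$, which is \eqref{eq:spec}.

Finally, let $a\ne0$ and $h(z)=(-z)^m+(-z)^{-m}$. Then $h(W_\Phi)$ is multiplication by $M+M^*=(2-\tau^2)\idty$. The function $2-\tau^2$ is a nonconstant trigonometric polynomial. It has finitely many critical points, so preimages of Lebesgue null sets under it are null, and $h(W_\Phi)$ has purely absolutely continuous spectrum. If $N$ is a compact null subset of the unit circle, then $h(N)\subset\bbR$ is compact and null, and the spectral projections satisfy
\[
\chi_N(W_\Phi)\le\chi_{h(N)}\big(h(W_\Phi)\big)=0 .
\]
By inner regularity, every spectral measure of $W_\Phi$ is absolutely continuous.
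\end{proof}

\appendix

\section{Connection to the original formulation}

In \cite{ARCSW} the spectrum is expressed through the shift-coin dispersion relations $\omega_\pm(\theta,p)$. These satisfy $\omega_-=-\omega_+$ and
\[
\cos\omega_\pm(\theta,p)=
\begin{cases}
|a|^p\cos(p(\theta+\arg a)), & p\text{ odd},\\
-|a|^p\cos(p(\theta+\arg a))+(-1)^{p/2}(|a|^p-1), & p\text{ even},
\end{cases}
\]
which we may take as their definition. Set $\widehat\omega_s(\theta,m)=\omega_s(\theta,2m)$ for odd $n$, and $\widehat\omega_s(\theta,m)=2\omega_s(\theta,m)$ for even $n$, in which case $m$ is odd. In both cases, substitution gives
\[
(-1)^{m+n}\cos\widehat\omega_s(\theta,m)=1-r^2+(-1)^mr^2\cos\big(2m(\theta+\arg a)\big),\qquad r=|a|^m .
\]
The right side ranges over $[1-2r^2,1]$, so the points $(-1)^{m+n}e^{i\widehat\omega_s(\theta,m)}$ fill exactly the arc $\Gamma$ in \eqref{eq:Gamma}. Since $z=e^{i(\widehat\omega_s+\pi k)/m}$ satisfies $(-z)^m=(-1)^{m+k}e^{i\widehat\omega_s}$, formula \eqref{eq:spec} is equivalent to
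\begin{equation}\label{eq:spec-old}
\spec(W_\Phi)=\bigcup_{\theta\in\bbT,\ s=\pm}\ \ \bigcup_{\substack{0\le k\le 2m-1\\ k\equiv n\ (\mathrm{mod}\ 2)}}\Big\{e^{\frac im(\widehat\omega_s(\theta,m)+\pi k)}\Big\}.
\end{equation}

The statement printed in \cite[Theorem 2.1]{ARCSW} differs from ours in the following three places.
\begin{enumerate}[label=(\roman*)]
\item Its revival relation reads $\|W_\Phi^m+(-1)^{m-n}\idty\|=2|a|^m$. For odd $n$ this is \eqref{eq:revival}. For even $n$ the left side is $\|W_\Phi^m-\idty\|$, which equals $2$ because $-1\in\spec(W_\Phi^m)$. The proof in \cite{ARCSW} in fact obtains $\|W_\Phi^m+\idty\|=2|a|^m$ for even $n$, in agreement with \eqref{eq:revival}.
\item Its formula for the spectrum is \eqref{eq:spec-old} without the condition $k\equiv n\pmod 2$. This larger set consists of all $2m$-th roots of points of $\spec(W_\Phi^{2m})$. It contains the solutions of $(-z)^m=-1$, which belong to $\spec(W_\Phi)$ only if $|a|=1$.
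\item It asserts absolute continuity also for $a=0$. In that case $S_+CS_-C=-\idty$, so $W_\Phi=-\tilde F_\Phi$ is diagonal and has pure point spectrum.
\end{enumerate}
The operator $-\tilde F_\Phi$ has $m$ distinct eigenvalues and its $m$-th power is $(-1)^m\idty$, so it also confirms (i) and (ii) independently of Section \ref{sec:proof}.

\end{document}
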